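# OPTIMAL $L^\infty$ ESTIMATES FOR FULLY NONLINEAR EQUATIONS ON HERMITIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the necessary and sufficient condition on the distribution of the right hand side for the $L^\infty$ estimate of Guo and Phong on compact Hermitian manifolds. For the Monge-Ampère equation in dimension $n\ge4$, we also determine the optimal growth exponent of the bound. It is governed by the rate at which Monge-Ampère volumes can tend to zero, and we show that they do tend to zero on certain torus bundles. Finally, we prove that the same condition suffices for $(n-1)$-form equations with gradient terms, which answers a question of Guo and Phong.

## 1. Introduction

Since the work of Yau and Kołodziej [K], a basic problem for nonlinear equations in complex geometry has been to decide how singular the right hand side can be while the solution stays bounded. Guo, Phong and Tong [GPT] treated a large class of equations on Kähler manifolds, and Guo and Phong [GP] did so on Hermitian manifolds. The goal of this paper is to find the exact threshold in the main theorem of [GP].

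Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\ge2$. Write $dd^c=i\partial\bar\partial$ and $\omega_\varphi=\omega+dd^c\varphi$, and let $\lambda[\alpha]$ be the eigenvalues of a real $(1,1)$-form $\alpha$ with respect to $\omega$. As in [GP], let $f:\Gamma\to\mathbf R_+$ satisfy:

1. $\Gamma$ is a symmetric cone with $\Gamma_n=\{\lambda_j>0\ \forall j\}\subset\Gamma\subset\{\sum\lambda_j>0\}$;
2. $f$ is symmetric and homogeneous of degree one;
3. $\partial f/\partial\lambda_j>0$ for all $j$;
4. $\prod_j\partial f/\partial\lambda_j\ge\gamma>0$.

We consider $C^2$ solutions of
$$f(\lambda[\omega_\varphi])=e^F,\qquad \lambda[\omega_\varphi]\in\Gamma,\qquad \sup\nolimits_X\varphi=0,\tag{1.1}$$
and we measure the right hand side by
$$\mathcal N(F)=\int_0^\infty\Big(\int_{\{F>s\}}e^{nF}\omega^n\Big)^{1/n}ds .$$
The manifold is said to have the *positive volume property* if $\inf\{\int_X\omega_\psi^n:\omega_\psi>0\}>0$.

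**Theorem 1.** *Let $\varphi$ solve (1.1), and set $\Lambda=(1+\mathcal N(F))^{n/2}\log(2+\mathcal N(F))$. There is a constant $C=C(X,\omega,\gamma)$ such that $\sup_X|\varphi|\le e^{C\Lambda}$. If $\Gamma=\Gamma_n$, then*
$$\sup\nolimits_X|\varphi|\le C\Lambda .\tag{1.2}$$
*If $\Gamma=\Gamma_n$ and $X$ has the positive volume property, then $\sup_X|\varphi|\le C(1+\mathcal N(F))$.*

There is a converse on every manifold, already for the Monge-Ampère equation
$$\omega_\varphi^n=e^{nF}\omega^n,\qquad\omega_\varphi>0,\qquad\sup\nolimits_X\varphi=0.\tag{1.3}$$
We write $|E|$ for the volume of a set $E$.

**Theorem 2.** *Let $F_0\ge0$ be measurable, with $\int_Xe^{nF_0}\omega^n\le K$. There are smooth solutions $(\varphi_k,F_k)$ of (1.3) such that $|\{F_k>s\}|\le|\{F_0>s\}|$ for all $s\ge0$, and*
$$\liminf_{k\to\infty}\ \sup\nolimits_X|\varphi_k|\ge c\,\mathcal N(F_0)-C .$$
*Here $c,C>0$ depend only on $X,\omega,K$, and $\mathcal N(F_0)=\infty$ is allowed.*

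**Corollary 1.** *Let $\eta:[0,\infty)\to(0,\infty)$ be nondecreasing. Bounds on $\int_Xe^{nF}\eta(F_+)\omega^n$ imply $L^\infty$ bounds for all the equations (1.1) if and only if*
$$\int_1^\infty\big(s/\eta(s)\big)^{1/(n-1)}ds<\infty .\tag{1.4}$$
*In particular, $e^{nF}\in L^1(\log L)^n(\log\log L)^r$ suffices exactly when $r>n-1$.*

We compare these statements with earlier work. Theorem 1 of [GP] assumes $e^{nF}\in L^1(\log L)^p$ with $p>n$. Qiao [Q] weakened this to $L^1(\log L)^n(\log\log L)^r$ with $r>n$, and gave counterexamples for $r\le n-1$. The estimates of Liu [L], Guedj–Lu [GL3] and Dang–Zhang–Zhou [DZZ] use Kołodziej's condition $\int^\infty\eta^{-1/n}<\infty$. That condition asks that the sequence $2^j\eta(2^j)^{-1/n}$ lie in $\ell^1$, whereas (1.4) asks only that it lie in $\ell^{n/(n-1)}$.

Guedj and Lu asked whether unbounded solutions exist for some $r\in(n-1,n)$, and excluded radial ones [GL3]. Corollary 1 gives the a priori estimate in this whole range. For (1.3) on a Kähler manifold, the sufficiency of $\mathcal N(F)<\infty$ can also be extracted from Kołodziej's capacity criterion. On a Hermitian manifold, a bound in terms of the number $\mathcal N(F)$ meets a new obstacle, namely the loss of volume.

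**Monge-Ampère volumes and the exponent $n/2$**

**Theorem 3.** *(a) On any $(X,\omega)$, a smooth solution of (1.3) with $F\le x$, where $x\ge2$, satisfies*
$$\int_X\omega_\varphi^n\ge c(X,\omega)\,x^{2-n}(\log x)^{-2}.$$

*(b) For each $n\ge3$ there is an $(X,\omega)$ which carries, for all large $x$, a smooth solution of (1.3) with $F\le x$ and*
$$\int_X\omega_\varphi^n\le C\,x^{2-n}(\log x)^{4n}.$$
*In particular, $X$ does not have the positive volume property.*

*(c) For $n\ge4$, one can arrange in (b) that $\sup_X|\varphi|\ge cx$. Hence the exponent $n/2$ in (1.2) cannot be lowered.*

The positive volume property holds on surfaces and on manifolds in the Fujiki class. Whether it always holds is a question going back to Guedj and Lu [GL1]; see also [BGL]. Xia and Zhang [XZ] recently showed that the volumes need not be bounded *above*. We know of no earlier example where their infimum is zero.

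**$(n-1)$-form equations with gradient terms**

Let $\omega_h$ be a second Hermitian metric, and let $\chi$ be any smooth linear bundle map from $T^*X$ to real $(1,1)$-forms. Set
$$\tilde\omega_\varphi=\omega_h+\tfrac1{n-1}\big((\Delta_\omega\varphi)\omega-dd^c\varphi\big)+\chi(d\varphi).$$

**Theorem 4.** *Let $\varphi\in C^2(X)$ satisfy $f(\lambda[\tilde\omega_\varphi])=e^F$, $\lambda[\tilde\omega_\varphi]\in\Gamma$ and $\sup_X\varphi=0$. Then $\sup_X|\varphi|$ is bounded in terms of $X,\omega,\omega_h,\chi,\gamma$ and an upper bound for $\mathcal N(F)$. If $n\ge3$, then in fact*
$$\sup\nolimits_X|\varphi|\le C\big(1+\|e^F\|_{L^{n,1}}\big)^{15},\qquad \|e^F\|_{L^{n,1}}=\int_0^\infty|\{e^F>t\}|^{1/n}dt .$$

Note that $\|e^F\|_{L^{n,1}}\le|X|^{1/n}+\mathcal N(F)$. With gradient terms, [GP, Theorem 4] requires $e^{2nF}\in L^1(\log L)^p$ with $p>2n$. Guo and Phong asked whether the entropy condition with $p>n$, known to suffice when $\chi=0$ [GP, KLW], is enough. Theorem 4 shows that it is.

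## 2. The key estimate

Constants $c,C$ depend only on the fixed data. Fix finitely many charts, defined near $\bar B_3\subset\mathbf C^n$, whose unit balls cover $X$. Let $\beta=dd^c|z|^2$. For $\alpha\ge0$ put $\mathcal D(\alpha)=(\alpha^n/\omega^n)^{1/n}$; this function is monotone and superadditive. We use two known facts.

**(A)** If $\sup\varphi=0$ and $\Delta_\omega\varphi\ge-C$, then $\|\varphi\|_{L^1}\le C$. A fixed smooth first order term may be added to $\Delta_\omega$ [GP, §3, §6]. If moreover $\omega_\varphi\ge0$, then $\int_Xe^{-c\varphi}\omega^n\le C$, by the uniform Skoda inequality (see [GZ]).

**(B)** For smooth $H\ge1$, there are a constant $b>0$ and a smooth $\psi$ with $\omega_\psi>0$, $\omega_\psi^n=bH\omega^n$ and $\sup\psi=0$ [TW]. Evaluating at a maximum of $\psi$ gives $b\le1$.

The first lemma is the Alexandrov argument as used by Błocki [B].

**Lemma 1.** *Let $u\in C^2(X)$ and $0<\tau\le1$. Suppose that $\mathcal D(\tau\omega+dd^cu)\le T$ wherever $\tau\omega+dd^cu>0$. Then $|\{u<\inf u+\tau\}|\ge c(\tau/T)^{2n}$.*

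*Proof.* Take a unit coordinate ball centered at a minimum of $u$, and a uniform $a\in(0,1]$ with $2a\beta\le\omega$. Put $\tilde u=u+a\tau|z|^2$. For each $p\in\mathbf R^{2n}$ with $|p|<a\tau$, the function $\tilde u-p\cdot z$ has an interior minimum. At that point $u<\inf u+\tau$ and $D^2\tilde u\ge0$, so
$$\det D^2\tilde u\le C(\det\tilde u_{i\bar j})^2\le CT^{2n}.$$
The area formula for $\nabla\tilde u$ gives the claim. Q.E.D.

In the rest of this section, $x$ is large and $\varphi$ is smooth, with
$$\omega_\varphi>0,\qquad\omega_\varphi^n=h\,\omega^n,\qquad h\le e^{nx},\qquad\sup\varphi=0 .$$
Lemma 1 with $\tau=1$, combined with (A), gives
$$|\varphi|\le Cx.\tag{2.1}$$
The next lemma follows the proof of Hölder continuity in [DDGHKZ], with the gluing of [BK].

**Lemma 2.** *If $d(y,z)\le e^{-Cx}$, then $|\varphi(y)-\varphi(z)|\le C/x$.*

*Proof.* Let $\nu=x^{-2}$ and $\delta=e^{-Ax}$, with $A$ a large constant. On the ball $\bar B_2$ of the $j$-th chart, define the continuous function
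$$V_j(z)=\inf_{0<s<\delta}\Big\{\sup_{|\zeta|\le s}\varphi(z+\zeta)+s+\nu\log\frac\delta s\Big\}\ \ge\varphi(z).$$
It has three properties.

(i) $dd^cV_j\ge-(1+C\delta)\omega$. Indeed, for $|\zeta|\le1$ and $0<|w|<\delta$, the Levi form of $\varphi(z+w\zeta)+|w|$ on a vector $(Z,W)$ is at least
$$-|Z+W\zeta|^2_{\omega(z+w\zeta)}+\frac{|W|^2}{4|w|}\ge-(1+C\delta)|Z|^2_{\omega(z)}.$$
Take the supremum over $\zeta$ and add a local quadratic potential in $z$. Then apply Kiselman's principle [Ki]: the infimum over $w$ of a plurisubharmonic function of $(z,w)$ that is independent of $\arg w$ is plurisubharmonic.

(ii) $|V_j-V_l|\le C\nu$ on overlaps. This holds because a ball of radius $s$ in one chart contains the concentric ball of radius $s/C$ in the other.

(iii) $\|V_j-\varphi\|_{L^1}\le Cx\sqrt\delta$. Indeed, $u=\varphi+C|z|^2$ is subharmonic and $|u|\le Cx$. So $\sup_{B(z,\delta)}u$ exceeds the mean of $u$ on $B(z,\sqrt\delta)$ by at most $Cx\sqrt\delta$. The integrals over $B_2$ of this mean and of $u$ differ by at most $Cx\sqrt\delta$.

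Mollify the $V_j$ slightly, and take a regularized maximum of the functions $V_j-C\nu|z|^2$. By (i) and (ii), we obtain $V\in C^\infty(X)$ with $|V-V_j|\le C\nu$ and $dd^cV\ge-(1+\tau)\omega$, where $\tau=C\nu$. The function $u=\varphi-(1-2\tau)V$ satisfies
$$\tau\omega+dd^cu\le\omega_\varphi,\qquad u=\varphi-V_j+O(\nu x).$$
By Lemma 1, the set $\{u<\inf u+\tau\}$ has volume at least $c(\nu e^{-x})^{2n}$. For $A$ large, (iii) shows that it contains a point where some $V_j-\varphi\le\nu$. Hence $\inf u\ge-C\nu x$, and so $V_j-\varphi\le C\nu x$ everywhere.

Thus each $z$ admits an $s<\delta$ with $\log(\delta/s)\le Cx$ and $\sup_{B(z,s)}\varphi-\varphi(z)\le C/x$. Q.E.D.

We come to the key estimate. The torsion terms in the Hermitian comparison principle of [DK, KN] all contain the factor $\omega^2$. They are therefore negligible on a sublevel set whose projections to $\mathbf C^2$ are small. We show that a sublevel set with a large projection must carry a definite mass.

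**Lemma 3.** *There is a constant $c_0>0$ with the following property. If $t_1\in\mathbf R$ and*
$$\mu^n:=\int_{\{\varphi<t_1\}}(h-c_0)_+\,\omega^n\le c_0\,x^{2-n}(\log x)^{-2},$$
*then $t_1<1$ and $\inf\varphi\ge t_1-C(1+\mu x)$.*

*Proof. Step 1: comparison.* Let $w$ be smooth, with $\omega_w\ge\omega/2$ and $|w|\le Cx$. Put
$$U=\{\varphi<w\},\qquad S=\omega_\varphi+\omega_w,\qquad\Theta_a=\omega_\varphi^a\wedge\omega_w^{n-1-a}.$$
Since $d\omega_\varphi=d\omega_w=d\omega$ and $\omega\le2S$, we have $dd^c\Theta_a\le CS^{n-2}\wedge\omega^2$. Stokes' formula gives
$$\int_U(\omega_w-\omega_\varphi)\wedge\Theta_a\le\int_U(w-\varphi)\,dd^c\Theta_a,$$
because the boundary term is nonpositive. (If $\partial U$ is not smooth, exhaust $U$ by regular sublevel sets of $\varphi-w$.) Using these inequalities successively for $a=0,\dots,n-1$, we get
$$\int_US^n\le2^n\int_U\omega_\varphi^n+C_0\int_U(w-\varphi)\,S^{n-2}\wedge\omega^2,\tag{2.2}$$
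with $C_0=C_0(X,\omega)\ge1$. Fix $\epsilon=1/(80C_0)$.

Let $\sigma(t)$ be the largest Lebesgue measure of the sets $\pi(\{\varphi\le t\}\cap\bar B_1)$, over all our charts and all coordinate projections $\pi:\mathbf C^n\to\mathbf C^2$. Since $\sigma(t)=0$ for $t<\inf\varphi$ and $\sigma(0)>1$, there is a $t\le0$ with
$$\sigma(t-\epsilon)<x^{-2n}\le\sigma(t).$$
Set $E=\{\varphi\le t-\epsilon\}$. In a chart we have $S\le dd^cu$ with $|u|\le Cx$. Expand $\beta^2$, and apply the Chern–Levine–Nirenberg inequality on the fibers of each $\pi$. This gives
$$\int_ES^{n-2}\wedge\omega^2\le Cx^{n-2}\sigma(t-\epsilon)\le Cx^{-n-2}.$$

Suppose now that $w\le\min(t_1,t+4\epsilon)$. Then $w-\varphi\le5\epsilon$ outside $E$, so the last term of (2.2) is at most $\frac14\int_US^n+Cx^{-n-1}$. Also $\int_U\omega_\varphi^n\le\mu^n+2^nc_0\int_US^n$. For $c_0\le4^{-n-1}$, we conclude that
$$\int_{\{\varphi<w\}}\omega_w^n\le2^{n+1}\mu^n+Cx^{-n-1}.\tag{2.3}$$

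*Step 2: we claim that $t>t_1-1$.* Suppose not. Choose a chart and a projection for which $K=\pi(\{\varphi\le t\}\cap\bar B_1)$ has measure at least $x^{-2n}$. Let $k=\lceil x/\log x\rceil$ and $N=\binom{k+2}2$.

Choose $p_1,\dots,p_N\in\{\varphi\le t\}\cap\bar B_1$ whose projections maximize the modulus of the Vandermonde determinant of degree $k$ on $K$. The Lagrange polynomials $P_i$ then satisfy $P_i(\pi p_j)=\delta_{ij}$, and $|P_i|\le1$ on $K$. Apply (A) on $\mathbf P^2$ to $k^{-1}\log|P_i|^2-\log(1+|z|^2)$. Its supremum is at most $C\log x$, so $|P_i|\le e^{Cx}$ on $B_3$.

By Cauchy's estimates and Lemma 2, there is $\delta=e^{-Cx}$ such that
$$|P_i\circ\pi|\ge\tfrac12\quad\text{and}\quad\varphi\le t+\epsilon\quad\text{on }B(p_i,4\delta).$$
In particular, the balls $B(p_i,2\delta)$ are disjoint. Define
$$\Phi(z)=\big(P_i(\pi z)(z-p_i)\big)_{i\le N}\in\mathbf C^{nN},\qquad W=\log(\delta^2+|\Phi|^2).$$
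Then $W$ is plurisubharmonic, and $|W|\le Cx$ on $B_3$.

We have $\Phi(p_i)=0$, and $|\Phi|\ge|z-p_i|/2$ on $B(p_i,4\delta)$. So $\Phi$ maps $\{|\Phi|<\delta\}\cap B(p_i,2\delta)$ properly to the ball of radius $\delta$. By Lelong's lower bound for the volume of analytic sets, $(dd^c|\Phi|^2)^n$ has mass at least $c_n\delta^{2n}$ on this set. There we also have $dd^cW\ge(4\delta^2)^{-1}dd^c|\Phi|^2$. Hence
$$\int_{B(p_i,2\delta)}(dd^cW)^n\ge c .$$

Take a regularized maximum of $W/x$ and $C(|z|^2-4)$ which equals the first function on $B_{3/2}$ and the second outside $B_{5/2}$. Cut it off in $B_3\setminus B_{5/2}$, multiply by a small constant, and add $t+3\epsilon$. This produces $w\in C^\infty(X)$ with
$$\omega_w\ge\omega/2,\qquad t+2\epsilon\le w\le t+4\epsilon,\qquad dd^cw=\frac cx\,dd^cW\ \text{ on }B_{3/2}.$$
All the balls $B(p_i,2\delta)$ lie in $\{\varphi<w\}$. So the left side of (2.3) is at least $cNx^{-n}\ge cx^{2-n}(\log x)^{-2}$, with $c$ independent of $c_0$. This is impossible for $c_0$ small and $x$ large. Thus $t_1<t+1\le1$.

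*Step 3: the lower bound.* Let $D=t_1-1-\inf\varphi$. We may assume $D\ge2$, and $D\le Cx$ by (2.1). Let $p$ be a minimum point of $\varphi$. By Lemma 2, there is $\delta=e^{-Cx}$ with $\varphi\le\inf\varphi+1$ on $B(p,\delta)$. Take a fixed cutoff $\zeta$, supported in $B(p,\frac12)$ and equal to $1$ near $p$, and put
$$w=t_1-1+\frac{cD}x\,\zeta\log(\delta^2+|z-p|^2).$$
For small $c$, we have $\omega_w\ge\omega/2$ and $t_1-1-D/4\le w\le t_1-1<t$. Hence $B(p,\delta)\subset\{\varphi<w\}$, and (2.3) gives $(D/x)^n\le C\mu^n+Cx^{-n-1}$. Q.E.D.

Taking $t_1=1$ in Lemma 3 proves Theorem 3(a) for large $x$. The other values of $x$ follow by increasing $x$.

## 3. The case of general operators on Hermitian manifolds

We now construct global subsolutions, an idea used for $L^p$ densities in [GL2]. The essential feature here is that the coefficient $a$ below is much smaller than the bound for $|v|$.

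**Lemma 4.** *Let $x$ be large and $m>0$. Let $g\ge0$ be continuous, with $\|g\|_{L^n}\le m$ and $g\le me^x$. Then there are $a>0$ and $v\in C^\infty(X)$ such that $a\omega+dd^cv>0$ and*
$$\mathcal D(a\omega+dd^cv)\ge g,\qquad|v|\le Cmx,\qquad a\le Cmx\Big(\frac{\log x}x\Big)^{2/n}.$$
*Under the positive volume property, one can take $a\le Cm$.*

*Proof.* Define $\mu$ by $2\mu^n=c_0x^{2-n}(\log x)^{-2}$, and put $G=\mu g/m$. Choose a smooth $H$ with $1+G^n\le H\le2+G^n$, and solve $\omega_\psi^n=bH\omega^n$ by (B). Then $bH\le e^{nx}$.

If $b\le c_0/2$, then $(bH-c_0)_+\le G^n$, which contradicts Lemma 3 with $t_1=1$. So $b>c_0/2$. By (A), there is $t_1=-C\log x$ with $2|\{\psi<t_1\}|\le\mu^n$. Lemma 3 applies at this level, and gives
$$|\psi|\le C(\log x+\mu x)\le C\mu x .$$
Take $a=m/(\mu b^{1/n})$ and $v=a\psi$.

Under the positive volume property, use $\mu=1$ instead. Then $\int H\omega^n\le C$ forces $b\ge c$, and $|\psi|\le Cx$ by (2.1). Q.E.D.

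*Proof of Theorem 1.* Wherever $\omega_\varphi>0$, Euler's identity and the arithmetic-geometric inequality give
$$e^F=\sum_j\lambda_j\frac{\partial f}{\partial\lambda_j}\ge n\gamma^{1/n}\mathcal D(\omega_\varphi).\tag{3.1}$$
Put $\gamma'=(n\gamma^{1/n})^{-1}$. For a large $s_0$, set $s_j=2^js_0$ and
$$g_j=\min(e^F,e^{s_{j+1}})-\min(e^F,e^{s_j}),\qquad m_j=\Big(\int_{\{F>s_j\}}e^{nF}\omega^n\Big)^{1/n}+e^{-s_j}.$$
Only finitely many $g_j$ are nonzero, and
$$e^F\le e^{s_0}+\sum g_j,\qquad\|g_j\|_{L^n}\le m_j,\qquad g_j\le m_je^{3s_j},\qquad\sum m_js_j\le2(1+\mathcal N(F)).\tag{3.2}$$
Apply Lemma 4 to each nonzero $g_j$, with $x=3s_j$, and let $v=\gamma'\sum v_j$. Then
$$|v|\le C(1+\mathcal N(F)),\qquad\gamma'\sum a_j\le C(1+\mathcal N(F))\Big(\frac{\log s_0}{s_0}\Big)^{2/n}.$$
The last quantity is at most $\frac12$ if $s_0$ is a large multiple of $\Lambda$. Under the positive volume property, a large multiple of $1+\mathcal N(F)$ is enough to ensure $\gamma'\sum a_j\le\frac12$. With this choice,
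$$\tfrac12\omega+dd^cv>0,\qquad\mathcal D(\tfrac12\omega+dd^cv)\ge\gamma'(e^F-e^{s_0}).$$

Let $u=\varphi-v$. At a point where $\frac12\omega+dd^cu>0$, the form $\omega_\varphi$ is the sum of two positive forms. So (3.1) and superadditivity give $\mathcal D(\frac12\omega+dd^cu)\le\gamma'e^{s_0}$. By Lemma 1,
$$\big|\{\varphi\le\inf\varphi+C(1+\mathcal N(F))\}\big|\ge ce^{-2ns_0}.$$
The $L^1$ bound in (A) now gives $|\varphi|\le e^{Cs_0}$. If $\Gamma=\Gamma_n$, the exponential bound in (A) gives $|\varphi|\le Cs_0$. Q.E.D.

## 4. Necessity of the condition

*Proof of Theorem 2.* Work in one chart, and let $r(s)=a|\{F_0>s\}|^{1/2n}$. For $a=a(X,\omega,K)$ small, we have $r(s)\le\frac12e^{-s/2}$, and $B_{r(s)}$ has volume at most $|\{F_0>s\}|$. Let $F^\#\ge0$ be the radial function with $\{F^\#>s\}=B_{r(s)}$ for all $s\ge0$.

Choose smooth radial functions $h_k$, constant near $0$, with $0\le h_k\le e^{nF^\#}-1$ and $h_k\to e^{nF^\#}-1$ in $L^1$. Solve
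$$\omega_{\varphi_k}^n=b_k(1+h_k)\omega^n=:e^{nF_k}\omega^n .$$
Since $b_k\le1$, we have $F_k\le F^\#$. This gives the required bound on distribution functions.

For a dimensional constant $c_n$, the plurisubharmonic function
$$\psi_k(z)=-c_n\int_{|z|}^2\Big(\int_{B_r}(1+h_k)\beta^n\Big)^{1/n}\frac{dr}r$$
solves $(dd^c\psi_k)^n=(1+h_k)\beta^n$ and vanishes on $\partial B_2$. It is uniformly bounded in $C^2(B_2\setminus B_1)$. Cutting it off there and multiplying by a small constant, we get $w_k\in C^\infty(X)$ with $\omega_{w_k}>0$ and $\omega_{w_k}^n\ge c(1+h_k)\omega^n$. Evaluating at a minimum of $\varphi_k-w_k$ gives $b_k\ge c$.

The comparison principle on $B_2$ now yields $\varphi_k+C(|z|^2-4)\le c\psi_k$. Therefore
$$\liminf_k\,(-\varphi_k(0))\ge c\int_0^1\Big(\int_{B_r}e^{nF^\#}\beta^n\Big)^{1/n}\frac{dr}r-C .$$
For $r=e^{-s/2}$, the inner integral is at least $c\int_{\{F_0>s\}}e^{nF_0}\omega^n$. Q.E.D.

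*Proof of Corollary 1.* By monotonicity, (1.4) means that $(2^j\eta(2^j)^{-1/n})_{j\ge0}\in\ell^{n/(n-1)}$. Put $y_j^n=\int_{\{2^j<F\le2^{j+1}\}}e^{nF}\omega^n$. Then
$$\mathcal N(F)\le\|e^F\|_{L^n}+2\sum_j2^jy_j,\qquad\sum_j\eta(2^j)y_j^n\le\int_Xe^{nF}\eta(F_+)\omega^n .$$
Sufficiency follows from Hölder's inequality and Theorem 1.

If (1.4) fails, duality provides $y_j\ge0$ with $\sum\eta(2^j)y_j^n$ arbitrarily small and $\sum2^jy_j=\infty$. Let $F_0=2^j$ on disjoint sets of volume $y_j^ne^{-n2^j}$, and let $F_0=0$ elsewhere. Then $\int e^{nF_0}\eta(F_0)\omega^n<\infty$ and $\mathcal N(F_0)=\infty$. Theorem 2 gives the counterexample. Q.E.D.

## 5. The case of torus bundles

We prove parts (b) and (c) of Theorem 3. The manifolds are suspensions of the kind introduced by Nakamura [N]. We concentrate mass, as in Demailly's method [D], near a piece of complex surface. The monodromy then spreads this piece densely through a fiber.

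For $d\ge2$, let $M\in GL_d(\mathbf Z)$ be the companion matrix of $y^d-3y^{d-1}+1$. By Rouché's theorem, $M$ has one eigenvalue $\lambda>1$, and all the others lie in the open unit disc. Let $T=\mathbf C^d/\mathbf Z[i]^d$. Choose linear coordinates $z=(z_1,z')$ in which $Mz=(\lambda z_1,M'z')$ and the set $\{|z_1|\le1,|z'|\le1\}$ contains a fundamental domain.

Fix $\sigma\in[\lambda^{-1},1)$ with $\|M'^R\|\le C\sigma^R$ for all integers $R\ge0$. Since $M^R$ maps fundamental domains to fundamental domains,
$$\text{every disc of radius }\lambda^R\text{ in the }z_1\text{-axis is }C\sigma^R\text{-dense in }T.\tag{5.1}$$
Let $Y$ be the quotient of $T\times\mathbf C$ by the maps $(z,t)\mapsto(Mz,t+1)$ and $(z,t)\mapsto(z,t+i)$. It is a compact complex manifold.

- For $n=3$, take $d=2$, $X=Y$ and $\xi=z'$, and ignore the variable $\zeta$ below.
- For $n\ge4$, take $d=n-2$, $X=Y\times\mathbf P^1$ and $\xi=(z',\zeta-z_1)$, where $\zeta$ is the affine coordinate. Use a product metric $\omega=\omega_Y+dd^c\log(1+|\zeta|^2)$.

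In both cases $\xi\in\mathbf C^{n-2}$, and we lift functions on $X$ to the space $\mathbf C^n$ with coordinates $(t,z_1,\xi)$.

*Step 1: concentration.* On $U=\{|t|^2+|z_1|^2<22,\ |\xi|<1\}$, consider
$$\psi=|t|^2+|z_1|^2+\frac{11}x\log(|\xi|^2+e^{-2x}).$$
We have $\psi\ge0$ on $\partial U$, and $\psi\le-1$ on $\{|t|\le1\}\times K$, where $K=\{|z_1|\le3,\ |\xi|\le e^{-x}\}$. Moreover,
$$\det\psi_{i\bar j}=(11/x)^{n-2}k_x,\qquad k_x=e^{-2x}(|\xi|^2+e^{-2x})^{1-n}.$$
The integral of $k_x$ over $\mathbf C^{n-2}$ does not depend on $x$.

Multiply $k_x$ by a fixed cutoff equal to $1$ on $U$, sum over the preimages of each point of $X$, and add $1$. This defines a smooth $H\ge1$ on $X$ with $\int H\omega^n\le C$ and $H\le e^{Cx}$, and with $H\ge k_x$ on $U$. Solve $\omega_\varphi^n=bH\omega^n$ by (B).

On $U$, the function $\varphi+C(|t|^2+|z_1|^2+|\xi|^2-23)$ is nonpositive and plurisubharmonic. Its Monge-Ampère measure dominates that of $D\psi$, where $D=c(bx^{n-2})^{1/n}$. By the comparison principle,
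$$\varphi\le C-D\quad\text{on }\{|t|\le1\}\times K .$$

*Step 2: propagation.* The vector field $\partial_t$ descends to $X$, so it has bounded length. Hence $\varphi+C|t|^2$ is subharmonic in $t\in\mathbf C$. The three circles inequality, with radii $1$, $3R$ and $9R^2$, gives
$$\varphi\le CR^4-D/2\tag{5.2}$$
on $\{|t|\le3R\}\times K$. Now $\varphi(M^{2R}z,t,\zeta)=\varphi(z,t-2R,\zeta)$. So for $|t|\le1$, the bound (5.2) also holds on the image of $K$ under $(z,\zeta)\mapsto(M^{2R}z,\zeta)$.

Take $R=\lceil C\log x\rceil$ with $C$ large. For large $x$, this image contains the $e^{-2x}$-neighborhood of
$$Z=\{(z_1,z',\zeta)=(\lambda^{2R}a,0,a):|a|\le2\}.$$
For $|\zeta_0|\le1$, apply (5.1) to the part of $Z$ where $|a-\zeta_0|\le\lambda^{-R}$. It shows that $Z$ is $x^{-1}$-dense in $T\times\{|\zeta|\le1\}$.

*Step 3: the bound on $D$.* Fix $|t|\le1$ such that $\varphi$ attains its maximum on the fiber over $t$. Let $q=n-1$. On the ball $B_2\subset\mathbf C^q$, the function $u=\varphi(\cdot,t,\cdot)+C(|z|^2+|\zeta|^2)$ is plurisubharmonic. By (A) on the fiber,
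$$\int_{B_{3/2}}(|u|+\Delta u)\le C .$$
Choose at least $cx^{2q}$ points $p\in B_1$ in the lattice translates of $Z$, such that the balls $B(p,1/x)$ are disjoint. The spherical mean $u_p(r)$ of $u$ about $p$ is increasing and convex in $\log r$. Its slope is a constant times $r^{2-2q}\int_{B(p,r)}\Delta u$. Hence
$$u_p(e^{-2x})\ge-Cx^{2q}\int_{B(p,1/x)}|u|-Cx\cdot x^{2q-2}\int_{B(p,1/x)}\Delta u .$$
Averaging over $p$, we find a point with $u_p(e^{-2x})\ge-C$. By (5.2), $D\le C(\log x)^4$. Therefore
$$\int_X\omega_\varphi^n\le Cb\le Cx^{2-n}(\log x)^{4n}.$$
Since $F\le Cx$, part (b) follows after rescaling $x$.

*Step 4: proof of (c).* By (2.1), $|\varphi|\le C_1x$. Let $\tau$ be the automorphism $\zeta\mapsto e^{C_1x}\zeta$ of $X$, and set
$$\hat\varphi=\varphi\circ\tau+\log\frac{1+e^{2C_1x}|\zeta|^2}{1+|\zeta|^2}.$$
Then $\omega_{\hat\varphi}=\tau^*\omega_\varphi$. So the total volume is unchanged, and the new density $e^{n\hat F}$ still satisfies $\hat F\le Cx$. We obtain
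$$\operatorname{osc}\hat\varphi\ge C_1x,\qquad\mathcal N(\hat F)\le Cx\Big(\int_X\omega_{\hat\varphi}^n\Big)^{1/n}\le Cx^{2/n}(\log x)^4 .$$
This proves (c). Q.E.D.

## 6. The case of $(n-1)$-form equations with gradient terms

Here the auxiliary equation is a $\sigma_2$ equation containing the same gradient term. Since it is quadratic, that term can be controlled by integration by parts.

The map $\alpha\mapsto(\operatorname{tr}\alpha)\omega-\alpha$ is invertible. So there is a smooth bundle map $\theta$ such that
$$\tilde\omega_\varphi=\omega_h+\tfrac1{n-1}\big((\operatorname{tr}A[\varphi])\omega-A[\varphi]\big),\qquad A[v]=dd^cv+\theta(dv).$$
At each point, the matrix $G_0=\operatorname{diag}(\partial f/\partial\lambda_j)$, in an eigenbasis of $\tilde\omega_\varphi$, satisfies $\det G_0\ge\gamma$ and $\operatorname{tr}(G_0\tilde\omega_\varphi)=e^F$. By a partition of unity and the concavity of $\det^{1/n}$, there is a smooth $G_1>0$ with $\det G_1\ge\gamma$ and $\operatorname{tr}(G_1\tilde\omega_\varphi)\le2e^F$. Put
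$$G=G_1/\operatorname{tr}G_1,\qquad\kappa=(\det G)^{1/n},\qquad Lv=\operatorname{tr}A[v]-\operatorname{tr}(GA[v]).$$
Then $L$ is elliptic, and $L\varphi\le C\kappa e^F-c$. At each point, $Lv$ is a convex combination of traces of $A[v]$ on complex hyperplanes. No constant below depends on $G$.

Let $D=-\inf\varphi=-\varphi(x_0)$, which we may assume large. Choose a smoothly bounded open set $\Omega$ with $\{\varphi\le-D/2\}\subset\Omega\subset\{\varphi<-D/4\}$. Since $\operatorname{tr}\tilde\omega_\varphi>0$, (A) gives $|\Omega|\le C/D$.

Let $\rho$ be the Green measure of $L$ on $\Omega$ with pole $x_0$. It is absolutely continuous, and $u(x_0)=-\int Lu\,d\rho$ when $u|_{\partial\Omega}=0$. The maximum principle gives
$$D/2+c\rho(X)\le C\int_\Omega\kappa e^Fd\rho .\tag{6.1}$$
The weak maximum principle [GT, Theorem 8.1] also gives the following property.

**(P)** If $w\in H^1(X)$, $w\le0$, $Lw\ge k$ weakly with $k$ bounded, and $w\ge-a$ near $x_0$, then $\int k\,d\rho\le a$.

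**Lemma 5.** *For small $s$, and $r=s+d(y,x_0)$, we have*
$$\rho(B(y,s))\le Cs^{2n-2}\big(\rho(X)+r^{4-2n}\big).$$
*When $n=2$, the term $r^{4-2n}$ is to be replaced by $1+|\log r|$.*

*Proof.* Take coordinates centered at $y$, with $\omega(y)=\beta$. Put $t=|z|^2+s^2$, and define $W$ by $W'(t)=t^{1-n}(1+K\sqrt t)$ and $W(K^{-2})=0$. The Euclidean trace of $dd^cW(t)$ on any hyperplane is at least
$$(n-1)W'+|z|^2W''\ge\tfrac K2t^{3/2-n}+s^2t^{-n}.$$
Where $K\sqrt t\le1$, the gradient term and the variation of $\omega$ contribute at most $Ct^{3/2-n}$. Fix $K$ large, and cut off $W$ inside this region. We get $w\le0$ with $Lw\ge cs^{2-2n}1_{B(y,s)}-C$. Apply (P). Q.E.D.

By a *normalized ball* we mean a coordinate ball of radius $R\le R_0$, with $\omega=\beta$ at its center, rescaled to be $B_1$ and equipped with the metric $R^{-2}\omega$. In it, the metric is within $O(R)$ of $\beta$ in $C^2$, and $\theta=O(R)$ in $C^1$. The next lemma adapts the Miranda–Talenti inequality and Campanato's contraction argument (see [MPS]).

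**Lemma 6.** *Let $R_0$ be small, and let $g\ge0$ be bounded on a normalized ball, with $\|g\|_{L^2}\le1$. There is $v\in H_0^1(B_1)$ with $v\le0$, $\|\nabla v\|_{L^2}\le C$ and $Lv\ge\kappa g$. Moreover, $A[v]$ is a measure with values in the cone $\{\operatorname{tr}\alpha\ge|\alpha|\}$.*

*Proof.* Let $Q(\alpha)=(\operatorname{tr}\alpha)^2-|\alpha|^2$, so that $Q(\alpha)\omega^n=n(n-1)\alpha^2\wedge\omega^{n-2}$. With $\phi=2-|z|^2$, we claim that
$$\int_{B_1}\phi\,Q(A[v])\,\omega^n\ge c\int_{B_1}|\nabla v|^2\qquad\text{for }v\in H^2\cap H_0^1 .\tag{6.2}$$
By density, we may take $v=a\cdot(|z|^2-1)$ with $a$ smooth. On $\partial B_1$ we then have $d^cv\wedge dd^cv=a^2\,d^c|z|^2\wedge\beta$. Writing $\phi=1+(1-|z|^2)$ and using Stokes' formula, we find
$$\int_{B_1}\phi\,(dd^cv)^2\wedge\beta^{n-2}=c_n\int_{\partial B_1}|\nabla v|^2+c_n'\int_{B_1}|\nabla v|^2,\qquad c_n,c_n'>0 .$$

Next apply Stokes' formula once to $(dd^cv)^2\wedge\phi(\omega^{n-2}-\beta^{n-2})$. The boundary term is $O(R)\int_{\partial B_1}|\nabla v|^2$. All remaining errors, including those involving $\theta$, have the form $\int k\,v_{pq}v_r$ or $\int k\,v_pv_q$ in real coordinates, with $\|k\|_{C^1}=O(R)$. The identity
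$$2v_{pq}v_r=(v_qv_r)_p+(v_pv_r)_q-(v_pv_q)_r$$
bounds them by $O(R)\big(\int_{\partial B_1}|\nabla v|^2+\int_{B_1}|\nabla v|^2\big)$. This proves (6.2).

The map $v\mapsto\operatorname{tr}A[v]$ is an isomorphism from $H^2\cap H^1_0$ to $L^2$ [GT, Theorem 9.15]. By (6.2), for $0<t<1$, the map
$$\operatorname{tr}A[v]\mapsto\big(t^2|A[v]|^2+g^2\big)^{1/2}$$
is a contraction of $L^2(\phi\,\omega^n)$. Its fixed point gives a function $v_t\le0$ with $Q(A[v_t])\le g^2$. Hence $\|\nabla v_t\|_{L^2}\le C$.

For any smooth Hermitian $G'$ with $|G'|\le1$, Cauchy–Schwarz gives
$$\operatorname{tr}A[v_t]-t\operatorname{tr}(G'A[v_t])\ge g\,(1-|G'|^2)^{1/2}.$$
These inequalities pass to a weak limit $v$ as $t\to1$, and give the cone condition. Taking $G'=G$, and using $1-|G|^2=2\sigma_2(G)\ge\kappa^2$, gives $Lv\ge\kappa g$. Q.E.D.

Assume now that $g$ is supported in $B_{1/8}$. Let $\zeta$ be a cutoff supported in $B_{1/2}$ and equal to $1$ on $B_{1/8}$. For $\delta=e^{-\ell}$ with $\ell\ge3$, let $v_\delta$ be the mollification of $v$, and put
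$$e_\delta(z)=\delta^{1-2n}\int_{B(z,\delta)}|\nabla v|,\qquad q=2+\log\big(2+\sup\nolimits_{B_{1/2}}|v_\delta|\big).$$

**Lemma 7.** *There are a set $S$ with $|S|\le C\delta^2$ and a function $w\in H^1$, supported in $B_{1/2}$, such that $v_\delta-2\le w\le0$ and*
$$Lw\ge c\kappa g1_{S^c}-C\zeta^2e_\delta-Cq(1+|v_\delta|)1_{\operatorname{supp}\nabla\zeta}.\tag{6.3}$$
*Moreover, if $\rho(B(y,s))\le Ms^{2n-2}$ for all $s\le\frac12$ and all $y$ in a compact set $Z\subset\bar B_{1/2}$, then*
$$\int_Z(1+|v_\delta|+e_\delta)\,d\rho\le CM\sqrt\ell .\tag{6.4}$$

*Proof.* Suppose $\operatorname{tr}\alpha\ge|\alpha|$, and let $t$ be the trace of $\alpha$ on a hyperplane. Then $t\ge0$, and the restriction of $\alpha$ to the hyperplane has squared norm at most $2t\operatorname{tr}\alpha$. After a change of metric of size $O(\delta)$, its trace is therefore at least
$$t-C\delta\sqrt{t\operatorname{tr}\alpha}\ge-C\delta^2\operatorname{tr}\alpha .$$
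We also have $A[v_\delta]=(A[v])_\delta+O(e_\delta)$, and one integration by parts gives $\delta^2(\operatorname{tr}A[v])_\delta\le Ce_\delta$. Hence $Lv_\delta\ge-Ce_\delta$.

Let $S=\{v<v_\delta-1\}\cap B_{1/2}$, so that $|S|\le C\|v-v_\delta\|_{L^2}^2\le C\delta^2$. Put $\tilde v=\log\frac12(e^v+e^{v_\delta})$. By convexity,
$$L\tilde v\ge\tfrac14\kappa g1_{S^c}-Ce_\delta .$$
Let $h(t)=-(1-t)^{1-1/q}$ and $w=\zeta^2h(\tilde v)$. On the range of $\tilde v$, we have $\frac1{2e}\le h'\le1$ and $h'^2/h''\le q|h|$. Expand $Lw$, and absorb the cross term into the term containing $h''$ by Cauchy–Schwarz. This gives (6.3).

For (6.4), Fubini's theorem gives $\int_Ze_\delta^2\,d\rho\le CM$, and $\rho(Z)\le CM$. The Newtonian energy of the mollification of $\rho|_Z$ is at most
$$C\int_Z\int_Z(\delta+|y-z|)^{2-2n}d\rho\,d\rho\le CM^2\ell .$$
Since $v\le0$ and $\|\nabla v\|_{L^2}\le C$, duality gives $\int_Z|v_\delta|\,d\rho\le CM\sqrt\ell$. Q.E.D.

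*Proof of Theorem 4 for $n\ge3$.* Take a normalized ball of radius $R$ at distance at least $R$ from $x_0$. By Lemma 5, (6.4) holds on $\bar B_{1/2}$ with $M=C(R^2+R^{2n-2}\rho(X))$. Also $q\le C\ell$, since $|v_\delta|\le C\delta^{-n}$. Thus (P), with $a=0$, gives
$$\int_{S^c}\kappa g\,d\rho\le CM\ell^{3/2}.$$
For $E\subset B_{1/8}$, apply this to $g=|E|^{-1/2}1_E$, with $\delta=c|E|^{1/2}$. The exceptional part $E\cap S$ has at most half the measure of $E$. Repeating the argument on it and summing, we get, in the normalized ball,
$$\int_E\kappa\,d\rho\le CM|E|^{2/5}.\tag{6.5}$$

Now let $E\subset\Omega$ and $r=|E|^{1/2n}$. Cover $X\setminus B(x_0,r)$ by such balls $B_{1/8}$, using a bounded number for each dyadic $R\in[cr,R_0]$. On $B(x_0,r)$, use Lemma 5. Since $2<4n/5<2n-2$, we obtain
$$\int_E\kappa\,d\rho\le C\sum_R\big(R^2+R^{2n-2}\rho(X)\big)\Big(\frac rR\Big)^{4n/5}\le C|E|^{1/n}\big(1+\rho(X)|\Omega|^{1/15}\big).$$
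Integrate this over the sets $E=\Omega\cap\{e^F>t\}$, and use (6.1):
$$D/2+c\rho(X)\le C\|e^F\|_{L^{n,1}}\big(1+\rho(X)D^{-1/15}\big).$$
Either $D^{1/15}\le C\|e^F\|_{L^{n,1}}$, or the term containing $\rho(X)$ can be absorbed and $D\le C\|e^F\|_{L^{n,1}}$. Q.E.D.

*Proof of Theorem 4 for $n=2$.* Now the cone condition says that $A[v]\ge0$. We first show that
$$|\Delta v|(B(y,s))\le Cs^2\qquad\text{for }y\in B_{1/2},\ s\le\tfrac18 .\tag{6.6}$$
Let $W$ be $\log(s^2+|z-y|^2)$, cut off inside $B(y,\frac14)$. Since $\int dd^cv\wedge dd^cW=0$, we have $\int A[v]\wedge dd^cW=\int\theta(dv)\wedge dd^cW$. Together with $A[v]\ge0$, this gives
$$s^{-2}|\Delta v|(B(y,s))\le C+C\int_{B(y,1/4)}\frac{|\nabla v|}{s^2+|z-y|^2}.\tag{6.7}$$
By Cauchy–Schwarz, the right side is at most $C|\log s|^{1/2}$. It follows that $\int_{B_{7/8}}|z-y|^{-1}d|\Delta v|\le C$.

On $B_{3/4}$, the Newtonian representation gives $|\nabla v|\le C+C|z|^{-3}*(1_{B_{7/8}}|\Delta v|)$. In $\mathbf R^4$ we have $|z|^{-3}*|z|^{-2}=C|z|^{-1}$. So the right side of (6.7) is in fact bounded, which proves (6.6). By the same representation, (6.6) implies that on $B_{1/2}$
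$$|v_\delta|\le C\ell,\qquad e_\delta\le C,\qquad q\le C\log\ell .$$

Cover $X$ by the balls $B_{1/8}$ of finitely many normalized balls of radius $R_0$. In each, choose $\zeta$ among two fixed cutoffs, so that $\operatorname{supp}\nabla\zeta$ stays at distance at least $c$ from $x_0$. Then (6.4) holds on $\operatorname{supp}\nabla\zeta$ with $M=C(1+\rho(X))$. For bounded $g\ge0$ on $X$ with $\|g\|_{L^2}\le1$, property (P) gives
$$\int_{S^c}\kappa g\,d\rho\le C(\ell+M\ell^{3/4}),\qquad|S|\le Ce^{-2\ell}.$$
The halving argument again yields (6.5), now for all $E\subset X$. If also $g\le e^x$, take $\ell=2x$ and use (6.5) on $S$. This gives $\int\kappa g\,d\rho\le C(x+Mx^{3/4})$.

Apply this to the functions $g_j/m_j$ of (3.2). With (6.1), we find
$$D/2+c\rho(X)\le Ce^{s_0}MD^{-2/5}+C(1+\mathcal N(F))\big(1+Ms_0^{-1/4}\big).$$
Take $s_0$ to be a large multiple of $(1+\mathcal N(F))^4$. Then either $D\le e^{Cs_0}$, or the terms containing $\rho(X)$ can be absorbed and $D\le C(1+\mathcal N(F))$. Q.E.D.

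## 7. Further remarks

The condition $\mathcal N(F)<\infty$ is optimal on every compact Hermitian manifold. For the Monge-Ampère equation, the optimal growth exponent is $1$ under the positive volume property, and is $n/2$ in general when $n\ge4$. For $n=3$, our results only place it between $1$ and $3/2$. We do not claim that the logarithmic factors, the exponential bound for general cones, or the exponent $15$ are sharp. The non-integrable almost complex case of [GP] is not treated here.
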